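\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Fefferman's theorem for almost complex domains of finite type]
{Fefferman's mapping theorem for almost complex domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32H40, 32Q60, 32T25}

\begin{abstract}
Let $D$ be a smooth relatively compact pseudoconvex domain of finite type in an almost complex manifold $(M,J)$ of real dimension four. We prove that a diffeomorphism $f$ from $D$ onto any smooth relatively compact domain extends to a diffeomorphism of the closures exactly when $f_*(J)$ extends smoothly to the boundary (Theorem~\ref{main}). Nothing is assumed on the Levi form of the target. In higher dimension we obtain the same conclusion when $D$ is strictly pseudoconvex and the boundary of the target contains no entire curve. The proofs use scaling, Liouville theorems on polynomial models and a maximum principle for the tangent map.
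\end{abstract}

\maketitle

\section{Introduction}

Biholomorphisms of smoothly bounded strictly pseudoconvex domains in $\C^n$ are smooth up to the boundary, by a theorem of C.~Fefferman \cite{Fe}. In $\C^n$ the hypotheses were soon weakened in two ways. S.~Bell and E.~Ligocka \cite{BL} replaced strict pseudoconvexity by a regularity property of the Bergman projection, which holds on pseudoconvex domains of finite type in $\C^2$ by the estimates of J.~J.~Kohn \cite{Ko}. Then Bell \cite{Be} showed that only one of two pseudoconvex domains needs this property. Both arguments depend on holomorphic functions, and a generic almost complex manifold has no nonconstant ones, even locally.

B.~Coupet, H.~Gaussier and A.~Sukhov \cite{CGS} found the almost complex form of Fefferman's theorem in real dimension four. For a strictly pseudoconvex $(D,J)$, they characterized the diffeomorphisms $f:D\to D'$ that extend to the closures by two conditions: the direct image $f_*(J)=df\circ J\circ df^{-1}$ is smooth on $\bar D'$, \emph{and} $D'$ is strictly pseudoconvex for it. Gaussier and Sukhov \cite{GS} proved this in every dimension. L.~Blanc-Centi \cite{BC} treated proper maps and finite smoothness, again with both domains strictly pseudoconvex. For weakly pseudoconvex domains, the best result known to us is due to F.~Bertrand \cite[Proposition~3.9]{B1}. It gives a H\"older continuous extension in dimension four, when both domains have finite type and plurisubharmonic defining functions.

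We prove smooth extension for domains of finite type, and we remove the second condition altogether:

\begin{theorem}\label{main}
Let $f:D\to D'$ be a smooth diffeomorphism of smooth relatively compact domains in real four dimensional manifolds. Let $J$ be an almost complex structure, smooth on $\bar D$, for which $D$ is pseudoconvex of finite type. Then $f$ extends to a smooth diffeomorphism from $\bar D$ onto $\bar D'$ if and only if $f_*(J)$ extends smoothly to $\bar D'$.
\end{theorem}

Pseudoconvexity only means that the Levi form of the boundary is nonnegative. No plurisubharmonic defining function is required. The necessity of the condition is obvious, so the theorem amounts to the following statement on biholomorphisms.

\begin{theorem}\label{bihol}
Let $f:D\to D'$ be a biholomorphism of smooth relatively compact domains in almost complex manifolds of real dimension four. If one of the domains is pseudoconvex of finite type, then so is the other, and $f$ extends to a smooth diffeomorphism of the closures.
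\end{theorem}

The finite type hypothesis cannot be omitted. In Appendix~2 we give two domains, strictly pseudoconvex outside a single torus, and a biholomorphism between them which has no continuous extension.

Our treatment of the target also improves the theorem of \cite{GS} in all dimensions. An \emph{entire curve} is a nonconstant pseudoholomorphic map defined on $\C$.

\begin{theorem}\label{higher}
Let $f:D\to D'$ be a smooth diffeomorphism of smooth relatively compact domains in manifolds of dimension $2n\ge4$. Let $J$ be an almost complex structure, smooth on $\bar D$, for which $D$ is strictly pseudoconvex. Then $f$ extends to a smooth diffeomorphism from $\bar D$ onto $\bar D'$ if and only if $f_*(J)$ extends smoothly to $\bar D'$ and $\partial D'$ contains no entire curve for this extension.
\end{theorem}

For $n\ge3$ we do not know whether the condition on entire curves is redundant, nor whether finite type can replace strict pseudoconvexity. For bounded domains in $\C^n$, the invariance of strict pseudoconvexity goes back to \cite{Be}. It was studied under low regularity by A.~Zimmer \cite{Zi} and X.~Qin \cite{Qi}, who also compare growth exponents along the normal.

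The proofs in \cite{CGS,GS} apply a reflection principle to the conormal bundle of the boundary. This bundle is not totally real over a weakly pseudoconvex point. We use instead approximation by polynomials at all scales, in the manner of Campanato, and a blow-up argument of the kind used by L.~Simon \cite{Sim} for the Schauder estimates. Reflection takes place only on the limit models, which are integrable.

Section~2 fixes the notation and collects facts on discs and on finite type.

Section~3 constructs the rescaled charts and proves a Schwarz lemma for the metric of D.~Catlin \cite{Ca2}. We use the scaling method of S.~Pinchuk \cite{Pi} and the renormalization argument of F.~Berteloot \cite{Ber}; see \cite{B1,B2} for earlier almost complex versions.

Section~4 shows that the target is pseudoconvex of finite type. The first difficulty is that its boundary might contain entire curves. A topological argument excludes them. A mean value inequality for the tangent map then excludes points of infinite type.

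Section~5 shows that the rescalings of $f$ converge, up to the boundary, to linear maps. Section~6 turns this into approximation of arbitrarily high order and proves Theorems~\ref{main} and~\ref{bihol}. Section~7 proves Theorem~\ref{higher}. The appendices contain a lemma on laminations and the example.

\section{Preliminaries}

\subsection{Domains and Levi forms}
Smooth means $\CC^\infty$. We write $\D$ for the unit disc, with coordinate $\zeta=x+iy$, $\D^+$ for its upper half and $\Delta$ for the Laplacian. The positive constants $c,C$ may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

An almost complex structure $J$ that is smooth on $\bar D$ extends to a neighborhood $M$ of $\bar D$. We regard $TM$ as a complex vector bundle and fix a Hermitian metric $|\cdot|$ on it. Let $r$ be a smooth defining function of $D=\{r<0\}$. Near $\partial D$ we put
$$
\partial r(v)=dr(v)-i\,dr(Jv),\qquad H=\ker\partial r .
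$$
We choose a vector field $N$ with $\partial r(N)=1$ and set $Y=JN$. Thus $Nr=1$ and $Yr=0$. For $p\in\partial D$ let
$$
p_\delta=\exp(-\delta N)p,\qquad \pi(p_\delta)=p .
$$
Then $r(p_\delta)=-\delta$. For small $\delta_0$, the points $p_\delta$ with $0<\delta<\delta_0$ form a \emph{collar}. Objects attached to $D'$ carry a prime.

The Levi form of a function $u$ is $\LL u(v)=-d(du\circ J)(v,Jv)$. If $\varphi$ is a $J$-holomorphic disc and $\varphi'=\partial\varphi/\partial x$, then $\Delta(u\circ\varphi)=\LL u(\varphi')$. The domain is \emph{pseudoconvex} if $\LL r\ge0$ on $H$ along $\partial D$. It is \emph{strictly pseudoconvex} at the points where this form is positive definite.

\subsection{Pseudoholomorphic discs}
We use the following known facts.

(D1) Suppose that $J$ is $\CC^2$-close to the standard structure $J_{st}$ on a given ball of $\C^n$. Then every vector of length at most $c$ at the center is the derivative at $0$ of a $J$-holomorphic map from $\D$ to the ball. Pseudoholomorphic maps with bounded gradient and values in a compact set have locally bounded derivatives of all orders, uniformly for structures bounded in $\CC^\infty$. See \cite{NW,Sik}.

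(D2) The first two $x$-derivatives of a small disc at its center can be prescribed \cite[Proposition~1.1]{IR}. We choose the second one so as to cancel the terms $\zeta^2,\bar\zeta^2$ of $r\circ\varphi$. Thus, for every unit vector $v$ near $\partial D$, there is a $J$-holomorphic map $\varphi$ on a disc of fixed radius with $\varphi'(0)=v$ and, uniformly in $v$,
\begin{equation}\label{jet}
r(\varphi(\zeta))=r(\varphi(0))+\re\big(\zeta\,\partial r(v)\big)+\tfrac14\LL r(v)|\zeta|^2+O(|\zeta|^3).
\end{equation}

(D3) Let $q$ be a strictly pseudoconvex boundary point of an arbitrary smooth domain $D$. Every $J$-holomorphic $\varphi:\D\to D$ with $\varphi(0)$ close to $q$ satisfies $|\varphi'(0)|\le C|r(\varphi(0))|^{1/2}$. Indeed, \cite[Proposition~4.4]{CGS} gives the bound $C|u(\varphi(0))|^{1/2}$ for any bounded negative $\CC^2$ plurisubharmonic function $u$ on $D$ whose Levi form is uniformly positive near $q$. Let $\chi\ge0$ vanish near $q$ and equal $1$ outside a small neighborhood of $q$. We take for $u$ a regularized maximum of $r+Cr^2-\ve\chi$ and $-\ve/2$, extended by this constant.

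\subsection{Holomorphic sections along a disc}\label{sections}
The formula $\bar\partial_{\bar V}W=[\bar V,W]^{1,0}$ defines a $\bar\partial$-operator on $T^{1,0}M\simeq TM$. Its pullback by a $J$-holomorphic disc $\gamma$ makes $\gamma^*TM$ a holomorphic vector bundle. Since the operator is defined by brackets, the differential of a biholomorphism takes holomorphic sections to holomorphic sections.

A smooth Hermitian metric has a unique Hermitian connection with this $(0,1)$ part. Suppose that its curvature is bounded by $B$. The usual curvature formulas give
\begin{equation}\label{curv}
\Delta\log|\xi|\ge-CB|\gamma'|^2,\qquad
\big|\Delta\log|\xi_1\wedge\dots\wedge\xi_n|\big|\le CB|\gamma'|^2 .
\end{equation}
Here $\xi$ is a nonvanishing holomorphic section of $\gamma^*TM$ or of its dual, and $(\xi_j)$ is a holomorphic frame.

Take a small disc through $q\in\partial D$, transverse to $\partial D$, and straighten conformally its part lying in $D$. After shrinking we obtain a \emph{transverse half disc at $q$}. This is a $J$-holomorphic map $\varphi:\D^+\to D$, smooth on the closure of $\D^+$, with $\varphi(0)=q$ and $|r\circ\varphi|\asymp y$. The bundle $\varphi^*TM$ has a holomorphic frame that is smooth on the closure. Let $\sigma$ be a smooth section of this bundle or of its dual. Replacing its components by their Taylor polynomials at $0$ along the real axis, we get for each $k$ a holomorphic section of the form
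\begin{equation}\label{approx}
\sigma+O(y+|\zeta|^k).
\end{equation}

\subsection{Finite type}
From now on, except in Section~7, the real dimension is four. Put $\ell=\LL r(X)$, where $X$ is any unit vector of $H$. Fix smooth sections $X_1,X_2,\dots$ of $H$, finite in number, which span $H$ over $\R$. For a word $I=(i_1,\dots,i_k)$ of length $|I|=k\ge0$ write $X_I=X_{i_1}\cdots X_{i_k}$.

\begin{definition}
A point $p\in\partial D$ has \emph{type at most $m$} if $X_I\ell(p)\ne0$ for some $I$ with $|I|\le m-2$. The domain has \emph{finite type} if each boundary point has type at most $m$ for some $m$.
\end{definition}

By compactness one $m$ then serves for all points. This is the usual notion; see \cite{BM,B1} for its description by the order of contact with pseudoholomorphic curves. The next lemma follows the stratification argument of \cite{Ca1}.

\begin{lemma}\label{psh}
If $D$ is pseudoconvex of finite type, there is a smooth strictly plurisubharmonic function in a neighborhood of $\partial D$.
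\end{lemma}

\begin{proof}
Let $Z_j$ be the set of boundary points where $X_I\ell=0$ for all $|I|<j$. Then $Z_0=\partial D$ and $Z_{m-1}=\emptyset$. Put $u_0=r$, and $u_j=\sum_{|I|=j-1}(X_I\ell)^2$ for $j\ge1$. On $H$, the form $\LL u_j$ is nonnegative along $Z_j$ and positive along $Z_j\setminus Z_{j+1}$. So if $\LL\psi$ is positive on $H$ along $Z_{j+1}$, then $\LL(\psi+Cu_j)$ is positive on $H$ along $Z_j$ for large $C$. Descending induction gives a function with $\LL\psi>0$ on $H$ along $\partial D$. It remains to add a large multiple of $r^2$.
\end{proof}

\section{Scaling and the Schwarz lemma}

In this section $m\ge2$ is an integer. Unless stated otherwise, $D$ is an arbitrary smooth relatively compact domain. For $p\in\partial D$ and small $\delta$ we define $\tau(p,\delta)$, and a Hermitian norm on $T_{p_\delta}M$, by
$$
\frac1{\tau(p,\delta)}=\delta^{-1/m}+\sum_{|I|\le m-2}\Big|\frac{X_I\ell(p)}{\delta}\Big|^{\frac1{|I|+2}},
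\qquad
\|v\|^2=\frac{|\partial r(v)|^2}{\delta^2}+\frac{|v|^2}{\tau(p,\delta)^2}.
$$
We extend $\|\cdot\|$ from a collar to a continuous Hermitian metric on $D$, called the \emph{metric of order $m$}. Lengths and distances in $D$ refer to this metric. It is complete, because $\log|r|$ is $1$-Lipschitz in the collar. For $\lambda\ge1$ we have
\begin{equation}\label{tau}
c\delta^{1/2}\le\tau(p,\delta)\le\delta^{1/m},\qquad
\lambda^{1/m}\le\frac{\tau(p,\lambda\delta)}{\tau(p,\delta)}\le\lambda^{1/2}.
\end{equation}

\subsection{Adapted coordinates and dilations}\label{charts}
Fix $p\in\partial D$ and coordinates centered at $p$ with $J(p)=J_{st}$. We look for a polynomial map $\varphi_p$ of degree at most $m$ in $z=x+iy$ and $\bar z$, such that $\varphi_p(0)=p$, $\varphi_p'(0)$ is a unit vector of $H_p$, and
$$
\partial_y\varphi_p=J(\varphi_p)\,\partial_x\varphi_p+O(|z|^m).
$$
This equation determines the term of degree $j\ge2$ from the lower ones, up to adding $z^jv$ with $v\in\C^2$. Such an addition changes the term of degree $j$ of $h_p:=r\circ\varphi_p$ by $\re(z^j\partial r(v))$. Hence we can arrange that $h_p$ has no \emph{harmonic terms} $z^j,\bar z^j$ with $0\le j\le m$. For $w=s+it$ put
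$$
\Psi_p(z,w)=\exp(sN)\exp(tY)\varphi_p(z).
$$
We fix one such chart for every $p$. The choices can be made in bounded sets, so the charts have a uniform size, and $\Psi_p^{\pm1}$ have uniformly bounded derivatives of every order. By construction
$$
r\circ\Psi_p=\re w+h_p(z),\qquad \Psi_p(0,-\delta)=p_\delta .
$$
Write $J$ in this chart as a matrix of real $2\times2$ blocks $J_{ij}$, the block $J_{21}$ taking $z$-directions to $w$-directions. Then
\begin{equation}\label{block}
J(0)=J_{st},\qquad J_{21}=O(|w|+|z|^m).
\end{equation}

The \emph{rescaled chart} is $\Phi_{p,\delta}(z,w)=\Psi_p(\tau(p,\delta)z,\delta w)$. In it, $r/\delta$ becomes $\re w+h_{p,\delta}(z)$, where $h_{p,\delta}(z)=h_p(\tau(p,\delta)z)/\delta$. Given a sequence $(p^k,\delta_k)$ with $\delta_k\to0$, we write $\tau_k,\Phi_k,h_k$ for the corresponding objects, and $J_k,D_k$ for the pullbacks of $J,D$ by $\Phi_k$. For a real polynomial $P$ we put
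$$
\rho_P=-\re w-P(z),\qquad\Omega_P=\{\rho_P>0\}\subset\C^2 .
$$

\subsection{Convergence of the rescaled domains}

\begin{proposition}\label{scal}
After passing to a subsequence, the following hold.

$(i)$ $J_k\to J_{st}$ and $h_k\to P$ in $\CC^\infty_{loc}$. Here $P$ is a polynomial of degree at most $m$, without harmonic terms, whose coefficients are bounded by $C$. If $D$ is pseudoconvex of type at most $m$, then $P$ is subharmonic and has a coefficient of modulus at least $c$. These constants do not depend on the sequence.

$(ii)$ The pulled back metrics converge locally uniformly on $\Omega_P$ to
$$
\frac{|dw+2P_zdz|^2}{\rho_P^2}+\frac{|dz|^2}{\tau_\infty^2},\qquad
\frac1{\tau_\infty}=\kappa\rho_P^{-1/m}+\sum_{|I|\le m-2}\Big|\frac{\partial_I\Delta P}{\rho_P}\Big|^{\frac1{|I|+2}} .
$$
Here $0\le\kappa\le1$, and the $\partial_i$ are constant real vector fields spanning $\C$, taken from a fixed compact set of such families.

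$(iii)$ Let $q^k\in\partial D$ with $\Phi_k^{-1}(q^k)$ bounded, and let $\tilde\delta_k\asymp\delta_k$. Then the maps $\Phi_{q^k,\tilde\delta_k}^{-1}\circ\Phi_k$ and their inverses are bounded in $\CC^\infty_{loc}(\C^2)$.
\end{proposition}

\begin{proof}
We omit the index $k$. Let $\sigma\le\delta^{1/m}$ be the largest number for which the Taylor coefficients of $h_p(\sigma z)/\delta$ of degree at most $m$ have modulus at most $1$. Then $\sigma\ge c\delta^{1/2}$. We first dilate by $(\sigma,\delta)$ instead of $(\tau,\delta)$.

Since $\sigma^{m+1}/\delta\to0$, a subsequence of $h_p(\sigma z)/\delta$ converges to a polynomial $P$. The blocks of the dilated structure are $J_{11}$, $J_{22}$, $(\delta/\sigma)J_{12}$ and $(\sigma/\delta)J_{21}$, evaluated at $(\sigma z,\delta w)$. By \eqref{block} the last one is $O(\sigma)$, with all derivatives. So the structures tend to $J_{st}$, and $\partial r/\delta$ tends to $dw+2P_zdz$.

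The $z$-component of the field $\sigma X_i$ tends to a constant $\partial_i$. As this field is a section of $H$, it tends to the lift of $\partial_i$ to $\ker(dw+2P_zdz)$. Applying this to a local unit section of $H$, we see that $\sigma^2\ell/\delta\to\Delta P$ in $\CC^\infty_{loc}$. Therefore
\begin{equation}\label{leviconv}
\sigma^{|I|+2}X_I\ell/\delta\longrightarrow\partial_I\Delta P .
\end{equation}
It follows that $\sigma/\tau$ tends to $\lim\sigma\delta^{-1/m}+\sum|\partial_I\Delta P(0)|^{1/(|I|+2)}$. This number is finite. It is positive, since either $\sigma=\delta^{1/m}$ or some coefficient has modulus $1$, and $P$ has no harmonic terms. The sequence being arbitrary, $\sigma\asymp\tau$ uniformly. So all of the above holds with $\tau$ in place of $\sigma$.

Now \eqref{leviconv} gives $(ii)$, because $|\cdot|/\tau$ tends to $|dz|$. It also gives $\Delta P\ge0$ if $D$ is pseudoconvex. If the type is at most $m$, the sum in the definition of $1/\tau$ is at least $c/\tau$, which bounds $P$ away from zero. This proves $(i)$.

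For $(iii)$, note that $\tau(q,\tilde\delta)\asymp\tau$ by \eqref{leviconv}. Let $X$ be a unit section of $H$ near the limit of $p^k$, and put
$$
E(a)=\exp(a_1\tau X+a_2\tau JX+a_3\delta N+a_4\delta Y)\,q,\qquad a\in\R^4 .
$$
In either chart, along a subsequence, the four fields converge to the lifts of two constant fields $e,ie$ and to $b\partial_s,b\partial_t$, with $e,b\neq0$. Hence $E$ converges in $\CC^\infty_{loc}$ to a map
$$
a\mapsto\big(z_0+(a_1+ia_2)e,\ b(a_3+ia_4)+S(a_1,a_2)\big),
$$
where $S$ is a polynomial. This is a diffeomorphism onto $\C^2$. The transition map is one expression of $E$ composed with the inverse of the other, and $(iii)$ follows.
\end{proof}

Suppose that $D$ is pseudoconvex of type at most $m$. Comparing the Taylor expansions of $\Delta P$ at $0$ and at $z$, we get, with uniform constants and $\rho=\rho_P$,
\begin{equation}\label{tauinf}
c(1+|z|)^{-m}\min(\rho^{1/2},\rho^{1/m})\le\tau_\infty\le C(1+|z|)^m\max(\rho^{1/2},\rho^{1/m}).
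\end{equation}
Also $\tau_\infty\le C_P\,\rho^{1/\deg P}$, since the derivatives of top order are constant. Along a path of finite length, we thus bound successively $|\log\rho|$, $z$ and $w$. So the limit metric is complete. Consequently, \emph{points at bounded distance from $\Phi_k(0,-1)$ lie, in the chart $\Phi_k$ and for large $k$, in a fixed compact subset of $\Omega_P$.}

\subsection{Estimates of discs}

\begin{proposition}\label{schwarz}
$(a)$ For every $D$ and $m$, if $\delta$ is small and $v\in T_{p_\delta}M$ has $\|v\|=1$, there is a $J$-holomorphic $\gamma:\D\to\{-2\delta<r<-\delta/2\}$ with $\gamma(0)=p_\delta$ and $\gamma'(0)=cv$.

$(b)$ If $D$ is pseudoconvex of type at most $m$, every $J$-holomorphic map $\gamma$ from $\D$ to a sufficiently thin collar satisfies $\|\gamma'(0)\|\le C$.
\end{proposition}

\begin{proof}
For $(a)$, apply (D1) near $(0,-1)$ in the chart $\Phi_{p,\delta}$. If $(b)$ fails, Brody's reparametrization gives discs $\gamma_k$, of radii tending to infinity, which tend to $\partial D$ and satisfy $\|\gamma_k'(0)\|=1$ and $\|\gamma_k'\|\le2$. Choose the charts with $\Phi_k(0,-1)=\gamma_k(0)$. By completeness and (D1), a subsequence converges in $\CC^1_{loc}$ to a nonconstant holomorphic map $(z,w):\C\to\Omega_P$. The subharmonic function $\re w+P(z)$ is negative, hence constant. Thus $\Delta P(z)|z'|^2=0$. As $\Delta P$ is a nonzero polynomial, $z$ is constant, and then so is $w$. This is a contradiction.
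\end{proof}

\section{Geometry of the target domain}

In Sections 4 to 6, $D$ is pseudoconvex of type at most $m$, $f:(D,J)\to(D',J')$ is a biholomorphism onto a smooth relatively compact domain, and $g=f^{-1}$. Being homeomorphisms, $f$ and $g$ take sufficiently thin collars into any given collar. Here we prove:

\begin{proposition}\label{target}
The domain $D'$ is pseudoconvex of finite type.
\end{proposition}

We study the complete Hermitian metric $K(v)=\|dg(v)\|$ on $D'$.

\subsection{Pseudoconvexity and estimates of $K$}\label{first}
By Proposition~\ref{schwarz}$(b)$, a $J'$-holomorphic map $\varphi$ from $\D$ to a thin collar of $D'$ satisfies $K(\varphi'(0))\le C$. Restricting the discs \eqref{jet} so that they lie in $D'$, we obtain for $v\in T_{p_\delta}M'$
\begin{equation}\label{upper}
K(v)\le C\big(\delta^{-1}|\partial r'(v)|+\delta^{-1/2}|\LL r'(v)|^{1/2}+\delta^{-1/3}|v|\big).
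\end{equation}
In particular $K(v)\le C|v|/\delta$.

\begin{lemma}\label{pc}
The domain $D'$ is pseudoconvex.
\end{lemma}

\begin{proof}
Suppose that $\LL r'$ takes a negative value on $H'_q$. By \eqref{jet} there are discs $\varphi_\delta$, of a fixed small radius $2a$, with $\varphi_\delta(0)=q_\delta$ and $r'\circ\varphi_\delta\le-\delta-c|\zeta|^2$. As $\delta\to0$, the points $\varphi_\delta(a)$ stay in a compact subset of $D'$, at bounded $K$-distance from $q_\delta$. This contradicts completeness.
\end{proof}

\begin{lemma}\label{lower}
Suppose that $\partial D'$ contains no entire curve. Then for every $\ve>0$
$$
K(v)\ge c_\ve\big(|v|+\delta^{\ve-1}|\partial r'(v)|\big),\qquad v\in T_{p_\delta}M'.
$$
\end{lemma}

\begin{proof}
Let $K(v)=1$. Composing the disc of Proposition~\ref{schwarz}$(a)$ with $f$, we get a disc $\varphi$ in $D'$ with $\varphi'(0)=cv$. These discs tend uniformly to $\partial D'$ as $\delta\to0$. If $|v|$ were unbounded, Brody's reparametrization would produce an entire curve in $\partial D'$. Hence $|\cdot|\le CK$.

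By Proposition~\ref{schwarz}$(b)$ and (D1), all derivatives of $\varphi$ are now uniformly bounded on $\frac12\D$. Pseudoconvexity gives
$$
\LL r'(\xi)\ge-C\big(|\xi|\,|\partial r'(\xi)|+|r'|\,|\xi|^2\big)
$$
near $\partial D'$. So the positive function $u=-r'\circ\varphi$ satisfies $\Delta u\le C(|\nabla u|+u)$ on $\frac12\D$. The weak Harnack inequality \cite[Theorem~8.18]{GT} bounds the $L^1$ norm of $u$ on a fixed smaller disc by $Cu(0)=C\delta$. Interpolation with the bounds on the higher derivatives gives $|\nabla u(0)|\le C_\ve\delta^{1-\ve}$. Finally $|\nabla u(0)|=c|\partial r'(v)|$.
\end{proof}

\subsection{Absence of entire curves in the boundary}
Suppose that $p$ is the center of an embedded $J'$-holomorphic disc contained in $\partial D'$. Use this disc as $\varphi_p$ in Subsection~\ref{charts}. Then $h_p=0$ and $J'_{21}=O(|w|)$. After the dilation $(\eta z,\delta w)$, with $\eta$ small and fixed and $\delta\le\eta$, the structure is $J_{st}+O(\eta)$ in $\CC^2$ near $(0,-1)$. So (D1) gives
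\begin{equation}\label{leaf}
K(v)\le C\big(|v|+\delta^{-1}|\partial r'(v)|\big),\qquad v\in T_{p_\delta}M'.
\end{equation}
The constant is uniform when $p$ ranges over a compact curve, or over a compact subset of an open piece of $\partial D'$ foliated by curves.

\begin{lemma}\label{dense}
The strictly pseudoconvex points are dense in $\partial D'$.
\end{lemma}

\begin{proof}
Suppose that $\ell'=0$ near $q$ in $\partial D'$. By the Frobenius theorem, $\partial D'$ is foliated by $J'$-holomorphic curves near $q$, and \eqref{leaf} holds there. Let $\varphi$ be a small transverse half disc at $q$, with a holomorphic frame $e_1,e_2$ such that $H'$ is spanned by $e_1+he_2$ for a smooth function $h$. Put $\gamma=g\circ\varphi$ and $\xi_j=dg(e_j)$. By Lemma~\ref{psh} and \eqref{curv}, there is a smooth function $\psi$ near $\partial D$ such that
$$
\psi\circ\gamma+\log|\xi_1\wedge\xi_2|\quad\text{and}\quad\psi\circ\gamma+\log|\xi|
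$$
are subharmonic, for every nonvanishing holomorphic section $\xi$.

Let $\tilde h(x+iy)=h(x)+iyh_x(x)-\frac12y^2h_{xx}(x)$ and $u=e^{\psi\circ\gamma}|\xi_1+\tilde h\xi_2|$. Since $\tilde h-h=O(y)$, \eqref{leaf} gives $\|\xi_1+\tilde h\xi_2\|\le C$ and $\|\xi_2\|\le C/y$. In the collar of $D$ we have $|\cdot|\le|r|^{1/m}\|\cdot\|$. Hence, uniformly as $y\to0$,
$$
u\to0,\qquad|\xi_2|=o(1/y).
$$

We claim that $u=O(y)$. On the disc $|\zeta-\zeta_0|\le y_0/2$, the function $\tilde h$ differs from a holomorphic polynomial by $O(y_0^3)$. So $u(\zeta_0)$ exceeds the mean of $u$ on the boundary of this disc by at most $Cy_0^2$. The mean of $y^2$ on that circle is $\frac98y_0^2$. Thus, for large $C_1$, the function $u+C_1y^2$ is at each point strictly less than its mean on the corresponding circle. For real $x_0$ near $0$, consider
$$
u+C_1y^2-C_2\big(y-y^2+(x-x_0)^2\big)
$$
on the closed half disc $|\zeta-x_0|\le1/4$. The last term is harmonic. For large $C_2$ this function is nonpositive on the diameter and for $|\zeta-x_0|\ge1/8$. The strict mean inequality excludes a positive maximum elsewhere. Taking $x=x_0$ proves the claim.

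It follows that $|\xi_1\wedge\xi_2|\le Cu|\xi_2|$ tends to $0$ uniformly along a segment of the real axis. By the two constants theorem it vanishes identically. This is impossible, since $dg$ is invertible.
\end{proof}

\begin{lemma}\label{nocompact}
No closed embedded surface in $\partial D'$ is everywhere tangent to $H'$.
\end{lemma}

\begin{proof}
Let $S$ be such a surface, connected, and let $q\in S$. It is a $J'$-holomorphic curve, hence oriented. By Lemma~\ref{dense} there are strictly pseudoconvex points $q^+,q^-\notin S$, joined in $\partial D'$ by a short arc crossing $S$ once and transversally. So $S$ is not null-homologous in $\partial D'\setminus\{q^+,q^-\}$.

Put $S_k=\{p_{1/k}:p\in S\}$. A vector $v$ tangent to $S_k$ satisfies $|\partial r'(v)|\le C|v|/k$. By \eqref{leaf}, the sets $g(S_k)$ have bounded diameter. Choose rescaled charts of $D$ with $\Phi_k(0,-1)=g(q_{1/k})$. The limit $\Omega_P$ is diffeomorphic to $\R^4$. Along a subsequence we therefore have $g(S_k)\subset\Phi_k(B)$, where $B\subset\Omega_P$ is a fixed smoothly embedded closed ball.

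The sets $f(\Phi_k(B))$ tend to $\partial D'$, and the inclusion of $S$ in $\partial D'$ factors through $\pi'\circ f\circ\Phi_k:B\to\partial D'$. As $B$ is contractible, the image of this map contains $q^+$ or $q^-$. Say it contains $q^+$ for infinitely many $k$. Then there are paths in $f(\Phi_k(B))$, of bounded $K$-length, whose endpoints tend to $q^+$ and $q$ respectively.

On the other hand, Proposition~\ref{schwarz}$(a)$ and (D3) give $K(v)\ge c|r'|^{-1/2}|v|$ near $q^+$. The paths leave a fixed neighborhood of $q^+$, and $r'\to0$ uniformly on them. So their $K$-lengths tend to infinity, a contradiction.
\end{proof}

The following lemma does not involve $f$. It is proved in Appendix~1.

\begin{lemma}\label{lamin}
Let $D'$ be a smooth relatively compact pseudoconvex domain in dimension four, whose strictly pseudoconvex points are dense in $\partial D'$. If $\partial D'$ contains an entire curve, then it contains a closed embedded surface tangent to $H'$.
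\end{lemma}

By Lemmas \ref{pc}, \ref{dense}, \ref{nocompact} and \ref{lamin}, $\partial D'$ contains no entire curve. Thus the estimate of Lemma~\ref{lower} holds.

\subsection{Exclusion of points of infinite type}
Let $\gamma$ be a $J$-holomorphic disc in $D$ and let $\xi_1,\xi_2$ be a holomorphic frame of $\gamma^*TM$. Put
$$
W=\log\|\xi_1\|-c_0\log\|\xi_1\wedge\xi_2\|,\qquad c_0=\frac2{3m}.
$$
We write $\mathcal M_\theta$ for the mean over the circle $|\zeta|=\theta$.

\begin{lemma}\label{mean}
There is a constant $C_0>0$ with the following property. For every $\theta\in(0,1)$ there is a collar such that $W(0)\le C_0+\mathcal M_\theta W$ whenever $\gamma(\D)$ lies in this collar.
\end{lemma}

\begin{proof}
Take any sequence of discs $\gamma_k$ tending uniformly to $\partial D$, with holomorphic frames. It suffices to bound $\limsup(W_k(0)-\mathcal M_\theta W_k)$, along a subsequence, by a constant independent of the sequence and of $\theta$. Choose the charts with $\Phi_k(0,-1)=\gamma_k(0)$. By Proposition~\ref{schwarz}$(b)$, a subsequence of the discs converges to a holomorphic map $(z,w):\D\to\Omega_P$ with center $(0,-1)$. Put $\rho=\rho_P(z,w)$.

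Define $W_k^0$ like $W_k$, using the $J_k$-Hermitian part of the Euclidean metric of the chart. The curvature of this metric tends to $0$. So \eqref{curv} gives $W_k^0(0)\le\mathcal M_\theta W^0_k+o(1)$. Also $|W_k(0)-W_k^0(0)|\le C$. The limit metric and the Euclidean metric are related by
$$
|\xi|\le C(1+|z|)^m(\rho+\tau_\infty)\|\xi\|,\qquad
|\xi_1\wedge\xi_2|=\rho\,\tau_\infty\|\xi_1\wedge\xi_2\| .
$$
We insert \eqref{tauinf}. Where $\rho\le1$, the powers of $\rho$ cancel because $\frac1m=\frac32c_0$. Hence, on $|\zeta|=\theta$,
$$
W_k^0-W_k\le C(1+\log^+\rho+\log^+|z|)+o(1).
$$

It remains to bound the means of the two logarithms. As $\rho$ is superharmonic, $\mathcal M_\theta\log^+\rho\le\mathcal M_\theta\rho\le1$. Next, $\mathcal M_\theta P(z)\le-\mathcal M_\theta\re w=1$. Let $U$ be the logarithmic potential of the restriction of $\Delta P$ to $\D$, normalized so that $\Delta U=\Delta P$ on $\D$. Then $P-U$ is subharmonic and $U(0)\le0=P(0)$. Thus $\mathcal M_\theta U(z)\le1$. Proposition~\ref{scal}$(i)$ gives $U\ge c\log^+|z|-C$ with uniform constants. Therefore $\mathcal M_\theta\log^+|z|\le C$.
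\end{proof}

\begin{proof}[Proof of Proposition~\ref{target}]
In view of Lemma~\ref{pc}, suppose that $X'_I\ell'(q)=0$ for some $q\in\partial D'$ and all $I$.

{\it Step 1: the Levi form near $q$.} Let $\mathcal I$ be the set of smooth functions $u$ on $\partial D'$ with $X_I'u(q)=0$ for all $I$. It is an ideal, stable under the $X_i'$. A function $u$ belongs to $\mathcal I$ exactly when all the functions
$$
s\mapsto u\big(\exp(s_1X'_{i_1})\cdots\exp(s_kX'_{i_k})q\big)
$$
vanish to infinite order at $0$. Since $\ell'\ge0$, we have $|Y'\ell'|^2\le C\ell'$, and so $Y'\ell'\in\mathcal I$. If $u$ and $Y'u$ lie in $\mathcal I$, so does $Y'X_i'u=X_i'Y'u+[Y',X_i']u$. By induction $Y'X_I'\ell'\in\mathcal I$ for every $I$. Thus $X_I'\ell'$ has a critical zero at $q$, and it is $O(|p-q|^2)$ at $p\in\partial D'$.

{\it Step 2: the metric on a transverse half disc.} Let $\varphi$ be a transverse half disc at $q$, and let $\mathcal R=\{y\ge|\zeta|^2\}$. By Proposition~\ref{schwarz}, for every $m'$ the metric $K$ is at most a constant times the metric of order $m'$ of $D'$. By Step~1, the latter has $1/\tau'\le Cy^{-1/m'}$ at $\varphi(\zeta)$, for $\zeta\in\mathcal R$. We combine this with Lemma~\ref{lower}. For every $\ve>0$ we obtain, at these points,
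$$
c_\ve y^{\ve}\le\frac{K(v)}{|v|+y^{-1}|\partial r'(v)|}\le C_\ve y^{-\ve}.
$$
By \eqref{approx} there is a holomorphic frame $e_1,e_2$ of $\varphi^*TM'$ near $0$ with $\partial r'(e_1)=O(y+|\zeta|^2)$. Take $\gamma=g\circ\varphi$ and $\xi_j=dg(e_j)$. Then $\|\xi_1\|=y^{o(1)}$ and $\|\xi_1\wedge\xi_2\|=y^{-1+o(1)}$ on $\mathcal R$. Hence
\begin{equation}\label{Wasym}
W=(c_0+o(1))\log y\qquad\text{as }\zeta\to0\text{ in }\mathcal R .
\end{equation}

{\it Step 3: iteration of the mean inequality.} Put $\mu_\zeta(s)=x+iy(1+s)/(1-s)$ and $\mathcal Au(\zeta)=\mathcal M_\theta(u\circ\mu_\zeta)$. This is the mean of $u$ on a circle of center $\zeta$ and of radius $R=R(\theta)$ for the metric $|d\zeta|/y$. A direct computation gives $\mathcal A\log y=\log y+\log(1-\theta^2)$. Choose $\theta$ with $c_0\log(1-\theta^2)=-C_0-1$. We apply Lemma~\ref{mean}, with radius $\sqrt\theta$, to the discs $s\mapsto\gamma(\mu_\zeta(\sqrt\theta s))$. It gives $W\le C_0+\mathcal AW$ near $0$.

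Iterate this inequality $k$ times from $\zeta=ie^{-t}$, where $t=3kR$. All the points involved satisfy $e^{-4t/3}\le y\le|\zeta|\le e^{-2t/3}$, so they lie in $\mathcal R$. By \eqref{Wasym},
$$
-c_0t\le kC_0-c_0t-k(C_0+1)+o(k).
$$
This is false for large $k$.
\end{proof}

\section{Boundary continuity and limits of the rescaled maps}

We increase $m$ so that both domains have type at most $m$, and give both their metrics of order $m$. By Proposition~\ref{schwarz}, $f$ is bi-Lipschitz. From now on $f$ and $g$ play symmetric roles.

\subsection{Images of normal rays}
Put $\ve(p,\delta)=|r'(f(p_\delta))|$. The next lemma is a direct form of the stability of quasi-geodesics. For the use of that principle in $\C^n$, see \cite{BB,LPW}.

\begin{lemma}\label{rays}
The map $f$ extends to a homeomorphism from $\bar D$ onto $\bar D'$, and the distance from $f(p_\delta)$ to $f(p)_{\ve(p,\delta)}$ is uniformly bounded. There are constants $0<\alpha<1/m$, $A$ and $\delta_0$ such that
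\begin{equation}\label{heights}
c\lambda^{m\alpha}\le\frac{\ve(p,\lambda\delta)}{\ve(p,\delta)}\le\lambda^A
\qquad(\lambda\ge1,\ \lambda\delta\le\delta_0).
\end{equation}
\end{lemma}

\begin{proof}
In the collar of $D'$ consider the projection $\Pi_\ve:q_\eta\mapsto q_\ve$, for $\eta\le\ve$. Its differential kills $N'$. On a level set of $r'$ it is the flow of $-N'$ for a time at most $\ve$, which changes $\partial r'(v)$ by $O(\ve|v|)$. So \eqref{tau} gives
\begin{equation}\label{contract}
\|d\Pi_\ve(v)\|\le C(\eta/\ve)^{1/m}\|v\|,\qquad v\in T_{q_\eta}M'.
\end{equation}

The ray $s\mapsto p_{e^{-s}}$ is a bi-Lipschitz embedding, uniformly in $p$. Hence so is $\gamma(s)=f(p_{e^{-s}})$. The function $t(s)=-\log|r'(\gamma(s))|$ is Lipschitz, which gives the upper bound in \eqref{heights}. It tends to infinity uniformly in $p$.

Let $s_0\le s_1<s_2$, and let $t_*$ be the minimum of $t$ on $[s_1,s_2]$. Join $\gamma(s_1)$ to $\gamma(s_2)$ by two normal segments and the projection of $\gamma|_{[s_1,s_2]}$ to the level $\ve=e^{L-t_*}$. By \eqref{contract},
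$$
c(s_2-s_1)\le C\big(t(s_1)+t(s_2)-2t_*+2L\big)+Ce^{-L/m}(s_2-s_1).
$$
We fix $L$ large, and then $s_0$ so large that this level lies in the collar. We obtain
\begin{equation}\label{morse}
s_2-s_1\le C\big(t(s_1)+t(s_2)-2t_*+1\big).
\end{equation}
Suppose that $s_1$ is so large that $t>t(s_0)$ on $[s_1,\infty)$. Let $s_+\in[s_1,s_2]$ be a point where $t=t_*$, and let $s_-$ be the last such point of $[s_0,s_1]$. Applying \eqref{morse} to $[s_-,s_+]$ gives $s_+-s_-\le C$. Hence $t(s_1)-t_*\le C$. Now \eqref{morse} yields $t(s_2)-t(s_1)\ge m\alpha(s_2-s_1)-C$ for a small $\alpha>0$. This proves \eqref{heights}.

We get $|\gamma'(s)|\le Ce^{-t(s)/m}\le Ce^{-\alpha s}$. So $f(p_\delta)$ converges uniformly as $\delta\to0$, and $f$ extends continuously. The same holds for $g$, and the two extensions are inverse to each other. Finally let $\ve=Ce^{-t(s)}$ with $C$ large. By \eqref{heights} and \eqref{contract},
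\begin{equation}\label{tail}
\operatorname{length}\big(\Pi_\ve\circ\gamma|_{[s',\infty)}\big)\le Ce^{-\alpha(s'-s)}\qquad(s'\ge s).
\end{equation}
This projected curve ends at $f(p)_\ve$. Taking $s'=s$ gives the distance bound.
\end{proof}

\subsection{The limit maps}
Define the rescaled maps
$$
F_{p,\delta}=\big(\Phi'_{f(p),\ve(p,\delta)}\big)^{-1}\circ f\circ\Phi_{p,\delta}.
$$
They fix the origin. Given $(p^k,\delta_k)$ with $\delta_k\to0$, we write $F_k$ and $\ve_k$. We pass to a subsequence for which the two domains have models $\Omega_P$ and $\Omega_Q$. We say that maps $u_k$ on $\bar D_k$ \emph{converge on $\bar\Omega_P$} to $u$ if $u_k(Z_k)\to u(Z)$ whenever $Z_k\in\bar D_k$ tends to $Z$. After the shear $w\mapsto w+h_k(z)$, this is locally uniform convergence on a closed half space.

\begin{proposition}\label{linear}
A subsequence of $(F_k)$ converges on $\bar\Omega_P$ to a linear map $F(z,w)=(az,bw)$, where $a\ne0$, $b>0$ and $Q(az)=bP(z)$.
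\end{proposition}

We use the theorem of K.~Diederich and S.~Pinchuk \cite{DP}: a continuous CR map between real analytic hypersurfaces of finite type in $\C^n$ extends holomorphically to a neighborhood of the first one. We also need an elementary remark.

\begin{lemma}\label{wpoly}
Let $P$ be a real polynomial with $\Delta P\not\equiv0$, and let $v_1,v_2$ be holomorphic on $\Omega_P$. Suppose that for each $z$ the function $v_2+2P_zv_1$ is a polynomial in $w$ of degree at most $j$. Then $v_1,v_2$ are polynomials in $w$ of degree at most $j$, whose coefficients are entire functions of $z$.
\end{lemma}

\begin{proof}
Applying $\partial_{\bar z}\partial_w^{j+1}$ gives $P_{z\bar z}\,\partial_w^{j+1}v_1=0$. So $\partial_w^{j+1}v_1=0$, and then $\partial_w^{j+1}v_2=0$. The coefficients are entire because $\Omega_P$ meets every line $z=const$ in a half plane.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
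{\it Step 1: convergence.} The maps $F_k$ are uniformly Lipschitz. By Lemma~\ref{rays}, $F_k(0,-1)$ is at bounded distance from $(0,-1)$. So a subsequence converges locally uniformly to a map $F:\Omega_P\to\Omega_Q$. It is holomorphic, since both structures tend to $J_{st}$.

Let $q\in\partial D$ with $\Phi_k^{-1}(q)$ in a fixed bounded set. Then $f(q_{\delta_k})$ is at bounded distance from $\Phi'_k(0,-1)$. In particular
\begin{equation}\label{comparable}
\ve(q,\delta_k)\asymp\ve_k .
\end{equation}
Apply \eqref{tail} to the ray over $q$, with $e^{-s}=\delta_k$. In the chart $\Phi_k'$ the projected curve stays in a fixed compact subset of $\Omega_Q$, where the metric is comparable to the Euclidean one. The projection changes only $\re w$, and the heights are controlled by \eqref{heights}. Hence, for $\eta\le1$, the map $F_k$ has oscillation at most $C\eta^\alpha$ on the segment $\Phi_k^{-1}\{q_\delta:0\le\delta\le\eta\delta_k\}$. This gives convergence on $\bar\Omega_P$.

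The same argument applies to $F_k^{-1}$. So $F$ is a homeomorphism from $\bar\Omega_P$ onto $\bar\Omega_Q$ with $F(0)=0$. In the interior it is biholomorphic, and bi-Lipschitz for the limit metrics. By \cite{DP}, $F$ and $G=F^{-1}$ are smooth up to the boundary. By \eqref{heights} for $g$, we have $\rho_P(G(z,-s))\to\infty$ as $s\to+\infty$, for every $z$.

{\it Step 2: the image of $\partial/\partial w$.} Put $V=(V_1,V_2)=(\partial_wF)\circ G$ and $\beta=V_2+2Q_zV_1$. The field $\partial/\partial\im w$ is tangent to $\partial\Omega_P$, and $\partial/\partial\re w$ points outward. So $\beta$ is real and nonnegative on $\partial\Omega_Q$. Moreover
\begin{equation}\label{Vnorm}
\|V\|^2=\frac{|\beta|^2}{\rho_Q^2}+\frac{|V_1|^2}{(\tau'_\infty)^2}\asymp\frac1{(\rho_P\circ G)^2}.
\end{equation}

Fix $z$. The function $\log\rho_P(G(z,\cdot))$ is Lipschitz for the Poincar\'e metric $|dw|/\rho_Q$ of the half plane. Therefore
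$$
\log|\beta|\le C\big(1+\log^+|w|+\log^+(1/\rho_Q)\big).
$$
By Schwarz reflection $\beta(z,\cdot)$ extends to an entire function, with a bound of the same form on the other half plane. The submean inequality on unit discs shows that it has polynomial growth. So it is a polynomial. Since $\|V(z,-s)\|\to0$, we have $\beta(z,-s)=o(s)$, and this polynomial is constant. By Lemma~\ref{wpoly}, $V$ depends only on $z$. In particular $\beta(z)\ge0$ on $\C$.

{\it Step 3: $V$ is vertical.} Fix $z,\tilde z\in\C$ and let $s\to+\infty$. The distance from $(z,-s)$ to $(\tilde z,-s)$ tends to $0$. So \eqref{Vnorm} gives $\|V(z,-s)\|\le C\|V(\tilde z,-s)\|$ for large $s$, with $C$ independent of $z,\tilde z$. The leading terms of $1/\tau'_\infty$ do not depend on $z$, so $\tau'_\infty(z,-s)/\tau'_\infty(\tilde z,-s)\to1$. Also $\tau'_\infty\|V\|$ tends to $|V_1(z)|$ along $(z,-s)$. Thus $|V_1(z)|\le C|V_1(\tilde z)|$, and $V_1$ is constant by Liouville's theorem.

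The real function $\beta$ satisfies $\beta_{\bar z}=2V_1Q_{z\bar z}$. It is therefore a polynomial, whose derivative in the direction $V_1$ is $|V_1|^2\Delta Q\ge0$. If $V_1\ne0$, then $\beta$ is a nonconstant monotone polynomial on some real line, contrary to $\beta\ge0$. So $V_1=0$. Then $V_2=\beta$ is real and holomorphic, hence a constant $b>0$.

We obtain $F=(u_1(z),bw+u_2(z))$ with $u_1,u_2$ entire and zero at $0$. Since $F$ is injective and any two left half planes meet, $u_1$ is injective. So $u_1=az$. The boundary correspondence reads $\re u_2=bP(z)-Q(az)$. The right side has no harmonic terms, and therefore $u_2=0$.
\end{proof}

\section{Boundary regularity}

Fix $s>0$ and an integer $\nu>m(s+A)$. Let $\PP$ be the space of real polynomial maps $\R^4\to\R^4$ of degree at most $\nu$. Consider the boxes
$$
B_{p,\delta}(\lambda)=\Big\{|z|\le\frac{\tau(p,\lambda\delta)}{\tau(p,\delta)},\ |w|\le\lambda,\ \re w+h_{p,\delta}(z)\le0\Big\}.
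$$
Denote by $\dist_B$ the distance for the uniform norm on $B$, and put
$$
e(p,\delta)=\dist_{B_{p,\delta}(1)}(F_{p,\delta},\PP).
$$
By Proposition~\ref{linear}, $e(p,\delta)\to0$ uniformly as $\delta\to0$. We shrink $\delta_0$ so that $F_{p,\delta}$ is uniformly bounded on $B_{p,\delta}(1)$ for $\delta\le\delta_0$. The main estimate of the paper is:

\begin{proposition}\label{decay}
There is $C$ such that $e(p,\delta)\le C\delta^s$ for all $p\in\partial D$ and $\delta\le\delta_0$.
\end{proposition}

\subsection{The linearized problem}

\begin{lemma}\label{liouville}
Let $P$ be a real polynomial with $\Delta P\not\equiv0$. Let $v=(v_1,v_2)$ be continuous on $\bar\Omega_P$, with polynomial growth. Suppose that $\bar\partial v$ has polynomial coefficients, and that on $\partial\Omega_P$ the function $\re(v_2+2P_zv_1)$ is a polynomial in $z,\bar z,\im w$. Then $v$ is a polynomial in the real coordinates.
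\end{lemma}

\begin{proof}
A $\bar\partial$-closed polynomial form has a polynomial primitive. Subtracting it, we may assume that $v$ is holomorphic. Fix $z$. Subtract from $v_2+2P_zv_1$ a polynomial in $w$ having the same real part on the line $\re w=-P(z)$, and reflect across this line. By Liouville's theorem, $v_2+2P_zv_1$ is a polynomial in $w$, of degree bounded independently of $z$. By Lemma~\ref{wpoly}, $v$ is a polynomial in $w$ with entire coefficients. Interpolation at $w=-P(z)-1,-P(z)-2,\dots$ shows that these coefficients have polynomial growth. So they are polynomials.
\end{proof}

\subsection{The blow-up argument}
All the boxes $B_{p,\delta}(1)$ contain a fixed closed ball $B_0$, centered at $(0,-1/2)$, on which $\re w+h_{p,\delta}\le-1/4$. So the coefficients of an element of $\PP$ are bounded by a constant times its maximum on such a box.

When only the scale changes, the charts change by diagonal linear maps. Precisely, $F_{p,\delta}=L'\circ F_{p,\lambda\delta}\circ L^{-1}$, where $L$ takes $B_{p,\lambda\delta}(1)$ onto $B_{p,\delta}(\lambda)$. The norm of $L'$ is controlled by \eqref{tau} and \eqref{heights}. For $\delta,\lambda\delta\le\delta_0$ this gives
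\begin{equation}\label{change}
\dist_{B_{p,\delta}(\lambda)}(F_{p,\delta},\PP)\le
\begin{cases}
C\lambda^A\,e(p,\lambda\delta),&\lambda\ge1,\\
C\lambda^\alpha\,e(p,\lambda\delta),&\lambda\le1.
\end{cases}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{decay}]
Suppose that the estimate fails. Then the finite numbers
$$
S_k=\sup_{p,\ \delta\le\delta_0}e(p,\delta)(\delta+1/k)^{-s}
$$
tend to infinity. Choose $(p^k,\delta_k)$ at which this expression is at least $S_k/2$, and put $e_k=e(p^k,\delta_k)$. Then $\delta_k\to0$, $e_k\to0$, and
\begin{equation}\label{select}
\delta_k^s=o(e_k),\qquad e(q,\lambda\delta_k)\le2e_k\max(1,\lambda)^s
\end{equation}
for all $q\in\partial D$ and $\lambda\le\delta_0/\delta_k$. Let $T_k\in\PP$ be a best approximation of $F_k$ on $B_k(1)$, where $B_k=B_{p^k,\delta_k}$. We may assume that $F_k$ converges to the linear map $F$ of Proposition~\ref{linear}. Then $T_k\to F$. Put
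$$
v_k=(F_k-T_k)/e_k,\qquad\text{so that}\quad\dist_{B_k(1)}(v_k,\PP)=1 .
$$
We shall reach a contradiction by showing that a subsequence of $(v_k)$ converges on $\bar\Omega_P$ to an element of $\PP$.

{\it Step 1: growth.} By \eqref{change} and \eqref{select},
\begin{equation}\label{growth}
\dist_{B_k(\lambda)}(v_k,\PP)\le C\lambda^{s+A}\qquad(1\le\lambda\le\delta_0/\delta_k).
\end{equation}
Since $|v_k|\le1$ on $B_k(1)$, a polynomial realizing this distance has coefficients $O(\lambda^{s+A})$. Hence $|v_k|\le C\lambda^{s+A+\nu}$ on $B_k(\lambda)$. This box contains all points of $\bar D_k$ of norm at most $\lambda^{1/m}$. So the $v_k$ are locally bounded, and any limit has polynomial growth.

{\it Step 2: tame sequences.} Consider sequences $(u_k)$ of smooth maps, defined on sets which exhaust a Euclidean space. Call such a sequence \emph{tame} if it is bounded in $\CC^\infty_{loc}$ and all its derivatives of sufficiently high order are locally $O(\delta_k^s)$. Sums, products and derivatives of tame sequences are tame. So are compositions, because each term in a derivative of order $j$ of a composition has a factor of order at least $\sqrt j$.

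Bounded sequences in $\PP$ are tame. So are $J_k$, $h_k$ and the transition maps of Proposition~\ref{scal}$(iii)$. Indeed these are dilations of uniformly smooth maps, and their derivatives of order $j$ are $O(\delta_k^{j/m-1})$. The corresponding objects of $D'$ are tame too, since $\ve_k\le C\delta_k^{m\alpha}$ by \eqref{heights}.

By \eqref{select}, a tame sequence differs from its Taylor polynomials of some fixed degree by $o(e_k)$ in $\CC^\infty_{loc}$. These polynomials lie in a space of finite dimension. We deduce:
\begin{itemize}
\item[$(*)$] If $(u_k)$ is tame and $u_k/e_k$ is bounded in the sense of distributions on some ball, then a subsequence of $u_k/e_k$ converges to a polynomial, in $\CC^\infty_{loc}$ of the whole space.
\end{itemize}

{\it Step 3: the equation in the interior.} The identity $dF_k\,J_k=J_k'(F_k)\,dF_k$ reads
$$
dv_k\,J_k-J_k'(F_k)\,dv_k=\frac{R_k}{e_k}+\frac{J_k'(F_k)-J_k'(T_k)}{e_k}\,dT_k,
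$$
where $R_k=J_k'(T_k)\,dT_k-dT_k\,J_k$ is tame. The last term tends to $0$ locally uniformly, because $v_k$ is locally bounded and $dJ_k'\to0$. The coefficients $J_k$ and $J_k'(F_k)$ tend to $J_{st}$ in $\CC^1_{loc}(\Omega_P)$, so the left side is bounded in distributions. By $(*)$ we may assume that $R_k/e_k$ converges to a polynomial.

On compact subsets of $\Omega_P$ we thus have $|\bar\partial v_k|\le C+o(1)|dv_k|$. Apply the Calder\'on--Zygmund inequality $\|du\|_{L^5}\le C\|\bar\partial u\|_{L^5}$ to the product of $v_k$ with a cutoff function, and absorb the small term. We find that $(v_k)$ is bounded in $W^{1,5}_{loc}(\Omega_P)$, hence locally equicontinuous in $\Omega_P$. For every limit $v$, the form $\bar\partial v$ has polynomial coefficients.

{\it Step 4: equicontinuity at the boundary.} Let $q^k\in\partial D$ be such that $Z_k=\Phi_k^{-1}(q^k)$ converges. Put $\tilde F_k=F_{q^k,\delta_k}$ and $\tilde B_k=B_{q^k,\delta_k}$. By \eqref{change} and \eqref{select} there are $T_k^j\in\PP$, $j\ge0$, with
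$$
|\tilde F_k-T_k^j|\le Ce_k2^{-j\alpha}\quad\text{on }\tilde B_k(2^{-j}).
$$
The polynomial $T_k^j-T_k^{j-1}$ satisfies a bound of the same form on this box. Dilating the box to unit size and using \eqref{tau}, we see that its oscillation on $\tilde B_k(2^{-i})$, $i\ge j$, is at most $Ce_k2^{-j\alpha}2^{-(i-j)/m}$. We sum over $1\le j\le i$ and use $\alpha<1/m$. The map $u_k=\tilde F_k-T_k^0$ then satisfies
\begin{equation}\label{holder}
|u_k(Z)|\le Ce_k,\qquad|u_k(Z)-u_k(0)|\le Ce_k|Z|^\alpha\qquad(Z\in\tilde B_k(1)).
\end{equation}

We return to the charts centered at $p^k$ and $f(p^k)$. We have $F_k=\chi_k'\circ\tilde F_k\circ\chi_k$, where $\chi_k,\chi_k'$ are transition maps and $\chi_k(Z_k)=0$. Proposition~\ref{scal}$(iii)$ applies to both, since $F_k(Z_k)$ is bounded and \eqref{comparable} holds. So $\hat T_k=\chi'_k\circ T_k^0\circ\chi_k$ is tame. Write
$$
F_k-\hat T_k=\Big(\int_0^1d\chi_k'(T_k^0+tu_k)\,u_k\,dt\Big)\circ\chi_k .
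$$
This map satisfies estimates of the form \eqref{holder}, centered at $Z_k$, on the part of $\bar D_k$ where $|Z-Z_k|\le c$. By Step~1, the tame sequence $\hat T_k-T_k$ is then $O(e_k)$ on these sets, which contain a fixed ball. By $(*)$, its gradient is locally $O(e_k)$ along a subsequence. Therefore
$$
|v_k(Z)-v_k(Z_k)|\le C|Z-Z_k|^\alpha\qquad(Z\in\bar D_k,\ |Z-Z_k|\le c).
$$
The argument applies to every subsequence and every choice of $(q^k)$. So this estimate is uniform, for large $k$, over boundary points in any bounded set. Together with Step~3, it shows that a subsequence of $(v_k)$ converges on $\bar\Omega_P$ to a continuous map $v$.

{\it Step 5: the boundary condition.} Put $r_k'=\re w+h_k'(z)$, and parametrize $\partial D_k$ by $\sigma_k(z,t)=(z,it-h_k(z))$. On bounded parts of $\partial D_k$,
$$
0=r_k'(F_k)=r_k'(T_k)+e_k\,dr_k'(T_k)\,v_k+O(e_k^2).
$$
The sequence $r'_k\circ T_k\circ\sigma_k$ is tame, and this identity shows that it is $O(e_k)$. By $(*)$, $\re(v_2+2Q_z(az)v_1)$ is a polynomial in $z,\bar z,t$ on $\partial\Omega_P$. Since $aQ_z(az)=bP_z(z)$, Lemma~\ref{liouville} applies to $(v_1/a,v_2/b)$. Thus $v$ is a polynomial.

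{\it Step 6: the degree.} Fix $\lambda\ge1$ and pass to the limit in \eqref{growth}. We obtain a diagonal map $L$, with entries at least $\lambda^{1/m}$, such that
$$
\dist_{B_0}(v\circ L,\PP)\le C\lambda^{s+A}.
$$
If $v$ had a monomial of degree greater than $\nu$, the left side would be at least $c\lambda^{\nu/m}$. This is impossible for large $\lambda$, by the choice of $\nu$. So $v\in\PP$. But $v_k-v\to0$ uniformly on $B_k(1)$, while $\dist_{B_k(1)}(v_k,\PP)=1$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{bihol}]
It suffices to prove Theorem~\ref{bihol}. Its first assertion is Proposition~\ref{target}. For the second, put $f^p=(\Psi'_{f(p)})^{-1}\circ f\circ\Psi_p$ and $u(Z)=f^p(\delta Z)$, for $Z\in B_0$ and small $\delta$. The map $u$ is obtained from $F_{p,\delta}(\delta z/\tau(p,\delta),w)$ by a linear contraction. By (D1), its derivatives of every order are uniformly bounded on a smaller concentric ball. By Proposition~\ref{decay}, it is within $C\delta^s$ of an element of $\PP$, whose coefficients are bounded. Interpolation gives $|\nabla^{\nu+1}u|\le C\delta^{s/2}$ at the center of $B_0$. That is,
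$$
|\nabla^{\nu+1}f^p(0,-\delta/2)|\le C\delta^{s/2-\nu-1}.
$$

We integrate repeatedly along the normal segment, starting from a fixed depth. The derivatives of $f^p$ of order less than $s/2$ are then bounded on this segment, uniformly in $p$. The segments fill a collar, the charts are uniformly smooth and $s$ is arbitrary. So all derivatives of $f$ are bounded, and $f$ is smooth on $\bar D$. By symmetry $g$ is smooth on $\bar D'$.
\end{proof}

\section{Strictly pseudoconvex domains of arbitrary dimension}

Here $D$ is strictly pseudoconvex of dimension $2n$. We choose $r$ strictly plurisubharmonic near $\partial D$, and in a collar we use the metric
$$
\|v\|^2=|r|^{-2}|\partial r(v)|^2+|r|^{-1}|v|^2 .
$$
Both parts of Proposition~\ref{schwarz} hold for it. Part $(a)$ follows from \eqref{jet}. For $(b)$, put $u=-r\circ\gamma$. By (D3), $|\gamma'|^2\le Cu$ on $\frac12\D$, and so $|\Delta u|\le Cu$ there. Harnack's inequality and the gradient estimate give $|\partial r(\gamma'(0))|=|\nabla u(0)|\le Cu(0)$.

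Subsection~\ref{first} uses only these two properties and completeness, so its results remain valid. The next lemma replaces Lemma~\ref{mean}. For a covector, $\|\cdot\|$ denotes the dual norm.

\begin{lemma}\label{minorant}
Let $\gamma$ be a $J$-holomorphic map from $\D^+$ to a thin collar. Let $\xi$ and $\eta$ be nonvanishing holomorphic sections of $\gamma^*TM$ and of its dual, and put $U=\|\xi\|^2\|\eta\|$. For each $\zeta_0\in\D^+$ there is a positive function $U_0$ such that $\log U_0$ is subharmonic, $U_0\le CU$ and $U_0(\zeta_0)\ge cU(\zeta_0)$. The constants do not depend on $\zeta_0$.
\end{lemma}

\begin{proof}
For $0<t<1$ consider the smooth metric
$$
|v|_t^2=t^{-1}|\partial r(v)|^2+|v-\partial r(v)N|^2 .
$$
A local unitary frame for it consists of $\sqrt t\,N$ and a fixed unitary frame of $H$. In this frame, the matrix $\omega$ of the $\bar\partial$-operator and its differential are $O(t^{-1/2})$. The connection matrix is $\omega-\omega^*$. So the curvature is $O(1/t)$ on pairs of vectors of length $1$ for the fixed metric $|\cdot|$.

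Put $\delta=|r\circ\gamma|$ and $t=\delta(\zeta_0)$. We have $\Delta\delta\le-c|\gamma'|^2$. By \eqref{curv}, for a large uniform constant $C_1$, the function
$$
U_0=t^{-1/2}|\xi|_t^2\,|\eta|_t\,e^{-C_1\delta/t}
$$
has a subharmonic logarithm. Now $U\asymp\delta^{-1/2}|\xi|_\delta^2|\eta|_\delta$, which gives the bound at $\zeta_0$. Moreover
$$
|\xi|_t^2\le\max(1,\delta/t)\,|\xi|_\delta^2,\qquad
t^{-1}|\eta|_t^2\le\max(1,\delta/t)\,\delta^{-1}|\eta|_\delta^2 .
$$
The exponential absorbs these factors, so $U_0\le CU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
The conditions are necessary, since a strictly pseudoconvex hypersurface contains no nonconstant disc. Conversely, assume that they hold. By \cite[Theorem~0.1]{GS}, recalled in the Introduction, it suffices to show that $D'$ is strictly pseudoconvex. It is pseudoconvex by Lemma~\ref{pc}. Suppose that $\LL r'(X)=0$ for some $q\in\partial D'$ and some nonzero $X\in H'_q$.

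Extend $X$ to a smooth section of $H'$, and take a transverse half disc $\varphi$ at $q$. The function $\LL r'(X)\circ\varphi$ is nonnegative on the real axis and vanishes at $0$. So it is $O(y+|\zeta|^2)$. By \eqref{approx} there are holomorphic sections
$$
\xi'=X+O(y+|\zeta|^6),\qquad\eta'=\partial r'+O(y+|\zeta|^6).
$$
Shrinking the half disc, we may assume that they do not vanish. Put $\gamma=g\circ\varphi$, $\xi=dg(\xi')$ and $\eta=\eta'\circ df$.

Let $\mathcal R=\{y>|\zeta|^6,\ |\zeta|<1/2\}$. On $\mathcal R$, \eqref{upper} gives $\|\xi\|^2\le Cy^{-2/3}$, and Lemma~\ref{lower} gives $\|\eta\|\le Cy^{11/12}$. Thus $U\le Cy^{1/4}$ on $\mathcal R$. In particular $U$ tends to $0$ at the origin within $\mathcal R$, and $U\le C|\zeta|^{3/2}$ on the rest of $\partial\mathcal R$.

Apply Lemma~\ref{minorant} with $\zeta_0=it$, for small $t>0$. The subharmonic function $U_0|\zeta+it|^{-3/2}$ is at most $C$ on $\partial\mathcal R$, hence on $\mathcal R$. Therefore $U(it)\le Ct^{3/2}$. On the other hand, at $it$ we have $\|\xi\|\ge c$ by Lemma~\ref{lower}, and $\|\eta\|\ge|\eta'(N')|/K(N')\ge ct$ by \eqref{upper}. So $ct\le Ct^{3/2}$, which fails as $t\to0$.
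\end{proof}

\section{Appendices}

\subsection{Appendix 1: From entire curves to compact curves}
We prove Lemma~\ref{lamin}. The argument is modeled on the work of J.~Plante \cite{Pl} and R.~Sacksteder \cite{Sa} on foliations of codimension one, and uses the distortion estimate of Denjoy and Schwartz. We give the details because $H'$ is not integrable. Put $\Gamma=\partial D'$ and omit the other primes.

{\it Step 1: a lamination.} By Ahlfors' length--area lemma, the entire curve has restrictions to large discs whose ratio of boundary length to area tends to $0$. A limit of their normalized currents of integration is a closed current on $\Gamma$ of the form
$$
T(\omega)=\int\omega(X,JX)\,d\mu,
$$
where $X$ is a unit vector of $H$ and $\mu$ is a probability measure. Let $\Sigma$ be its support. Taking $\omega=d(dr\circ J)$ gives $\int\ell\,d\mu=0$. So $\ell=0$ on $\Sigma$, and $\Sigma$ is nowhere dense.

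If $V$ is a section of $H$, then $T(d\iota_V\omega+\iota_Vd\omega)=0$, because $T$ is closed and $H$ has rank two. Thus $T$ and $\Sigma$ are invariant under the flow of $V$. Take a local projection of $\Gamma$ onto $\D$, with fibers transverse to $H$, and lift the radii of $\D$ to curves tangent to $H$. This gives coordinates in which $\Sigma=\D\times\Sigma_0$, with $\Sigma_0\subset\R$ nowhere dense. An orbit of $V$ starting in $\Sigma$ stays in $\Sigma$, hence locally in one plaque $\D\times\{t\}$. So the plaques are tangent to $H$, and $\Sigma$ is a compact lamination.

Being closed, $T$ is locally the integral of the plaques against a measure $\nu$ with support $\Sigma_0$, and $\nu$ is invariant under holonomy \cite{Su}. If $\nu$ has an atom, the corresponding leaf has finitely many plaques in each relatively compact box. This leaf is then compact. It therefore suffices to assume that no leaf is compact and to find an atom.

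{\it Step 2: a gap of summable width.} For $p\in\Sigma$ put
$$
a(p)=\min\big(1,\ \inf\{s>0:\exp(sY)p\in\Sigma\}\big).
$$
Since $\Sigma_0$ is nowhere dense, $a$ is positive at some point. Let $S$ be the leaf of that point, and let $\gamma$ be a unit speed curve in $S$. The curve $t\mapsto\exp(s(t)Y)\gamma(t)$ is tangent to $H$ exactly when $s$ solves an equation
\begin{equation}\label{ode}
s'=G(t,s),\qquad G(t,0)=0,\qquad|G_s|+|G_{ss}|\le C\ \text{ for }|s|\le1 .
\end{equation}
Such a curve lies in $\Sigma$ or is disjoint from it. By Gronwall's lemma, $a(p)\le Ca(\tilde p)$ for points at distance at most $1$ in $S$. In particular $a>0$ on $S$.

The map $(p,s)\mapsto\exp(sY)p$ is injective on $\{p\in S,\ 0<s<a(p)\}$, and its Jacobian is bounded below. Hence $\int_Sa<\infty$. The leaf $S$ is complete and noncompact, so we can take for $\gamma$ a minimizing geodesic ray. The balls of radius $1/2$ in $S$ centered at the points $\gamma(j)$, $j\in\mathbb N$, are disjoint, and their areas are bounded below. So $a(t):=a(\gamma(t))$ is integrable on $[0,\infty)$ and tends to $0$. For large $t$, say $t\ge t_0$, it is a solution of \eqref{ode}.

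{\it Step 3: an atom.} Let $b$ be a negative solution of \eqref{ode} starting at $t_0$, and put $u=|b|/a$. As long as $u\le1$,
$$
(\log u)'=\frac{G(t,b)}b-\frac{G(t,a)}a\le C(a+|b|)\le2Ca .
$$
If $u(t_0)$ is small enough, it follows that $u\le1$ for all $t\ge t_0$. So $b(t)\to0$. The transverse arcs $\{\exp(sY)\gamma(t):b(t)\le s\le0\}$ all have the same $\nu$-measure. This measure is positive, since $\gamma(t_0)$ lies in the support and there is a gap on its other side. A sequence of these arcs shrinks to a point, which is therefore an atom of $\nu$. \qed

\subsection{Appendix 2: An example of infinite type}
Boundary regularity is known to fail for some domains in complex manifolds; see D.~Barrett \cite{Ba}. We perturb a Levi flat product so that only one torus of weakly pseudoconvex points remains.

Let $E=\C/(\mathbb Z+i\mathbb Z)$, $D=E\times\D$ and $\chi(w)=\exp(-|w-1|^{-2})$. Define $J$ on $E\times\C$ by its $(1,0)$ forms
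$$
dz,\qquad\omega=dw+iw\,\chi(w)\re(w\,dz).
$$
Near $\partial D$ write $w=e^{r+it}$, so that $r$ is a defining function. Then $\partial r=\omega/w$, and $-dr\circ J=dt+a\,dx+b\,dy$, where $z=x+iy$ and, on the boundary, $a=\chi\cos t$ and $b=-\chi\sin t$. On the vector $X\in H$ with $dz(X)=1$ we find
$$
\LL r(X)=a_tb-ab_t=\chi^2 .
$$
So $D$ is pseudoconvex, and strictly so outside $E\times\{1\}$.

The map $f(z,w)=(z+\log(1-w),w)$ is a diffeomorphism of $D$. It has no continuous extension at $E\times\{1\}$, and elsewhere it extends to the boundary as a diffeomorphism. The $(1,0)$ forms of $f_*(J)$ are spanned by $dz+dw/(1-w)$ and $\tilde\omega=(f^{-1})^*\omega$. The form $\tilde\omega-dw$ is smooth on $\bar D$ and vanishes to infinite order at $w=1$. Hence
$$
dz+\frac{dw-\tilde\omega}{1-w},\qquad\tilde\omega
$$
is a basis of $(1,0)$ forms which is smooth on $\bar D$ and equals $dz,dw$ at $w=1$. Thus $f_*(J)$ extends smoothly to $\bar D$, although $f$ does not extend continuously.

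\end{document}
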